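\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{krule}{Rule}

\newcommand{\PT}{Poljak-Turz\'ik}
\newcommand{\EE}{Edwards-Erd\H{o}s}
\newcommand{\MC}{\textsc{MaxCut}}
\newcommand{\MCV}{\textsc{MaxCut-With-Vertex-Weights}}
\newcommand{\msf}{w_{MSF}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sgn}{sgn}

\title{A Linear-Vertex Kernel and a Faster Algorithm for\\
MaxCut in Multigraphs Above the \PT{} Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the \emph{\PT{} bound}, a graph $G$ with positive integer weights (equivalently, a multigraph) has a cut of weight at least $\frac{w(G)}2+\frac{\msf(G)}4$. Here $w(G)$ is the total weight and $\msf(G)$ is the weight of a minimum spanning forest. Lill, Petrova and Weber [Algorithmica, 2025] decide in time $8^k\cdot O(n+m)$ whether this bound can be exceeded by $\frac k4$, and find such a cut in time $8^k\cdot O(nm)$. We solve both tasks in time $O(n+m)+3^k k^{O(1)}$. This improves on the best bound we know of even for unweighted graphs. We also give a kernel with $O(k)$ vertices and $O(k^2\log k)$ bits; whether any polynomial kernel exists was open. Finally, we show that two natural strengthenings of the parameterization are intractable: \MC{} is $\mathsf{W[1]}$-hard above the DFS-tree bound of Gutin and Yeo, and it is $\mathsf{NP}$-hard to decide whether their matching bound can be exceeded at all.
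\end{abstract}

\section{Introduction}

\MC{} asks whether a graph has a cut of a prescribed weight. It is $\mathsf{NP}$-complete~\cite{Karp}, but large cuts always exist: the \EE{} bound~\cite{Edwards} guarantees a cut of size $\frac m2+\frac{n-1}4$ in every connected graph with $n$ vertices and $m$ edges. The natural parameter is therefore the distance between the prescribed weight and such a guarantee. Throughout, we measure this distance in multiples of $\frac14$.

For unweighted graphs, Crowston, Jones and Mnich~\cite{CJM} showed that deciding whether the \EE{} bound can be exceeded by $\frac k4$ is fixed-parameter tractable, and gave a kernel with $O(k^5)$ vertices. Crowston, Gutin, Jones and Muciaccia~\cite{CGJM} reduced this to $O(k^3)$ vertices and allowed weights $\pm1$. In the same setting, Etscheid and Mnich~\cite{EM} obtained running time $8^k\cdot O(m)$, and a kernel with $O(k)$ vertices that is computed in time $O(km)$.

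The corresponding guarantee for weighted graphs is the following.

\begin{theorem}[\PT{} bound \cite{PT}]
Every graph $G$ with positive edge weights has a cut of weight at least $\frac{w(G)}2+\frac{\msf(G)}4$.
\end{theorem}

Lill, Petrova and Weber proved fixed-parameter tractability above this bound. They state the dependence on $k$ as $2^{O(k)}$. The base given here is the one from their proof, which enumerates the partitions of up to $3k$ vertices.

\begin{theorem}[Lill, Petrova, Weber \cite{LPW}]\label{thm:known}
For a graph $G$ with positive integer weights, the existence of a cut of weight at least $\frac{w(G)}2+\frac{\msf(G)}4+\frac k4$ can be decided in time $8^k\cdot O(n+m)$. If such a cut exists, one can be found in time $8^k\cdot O(nm)$.
\end{theorem}

They asked whether the kernelization results extend to weighted graphs. Khargeliia and Sagunov~\cite[Open Question~5]{KS} recently repeated the question, and asked more broadly for a polynomial kernel for any weighted problem above the \PT{} bound. Another question in~\cite{LPW} concerns two bounds of Gutin and Yeo~\cite{GY}. There is always a cut of weight at least $\frac{w(G)}2+\frac{w(D)}4$ for a DFS tree $D$, and one of weight at least $\frac{w(G)}2+\frac{w(M)}2$ for a maximum-weight matching $M$. Is \MC{} fixed-parameter tractable above such bounds?

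\subsection{Results}

All our algorithms are deterministic, and $k$ is a positive integer. We use a word RAM in which the total weight fits into a word. In this model, minimum spanning forests can be computed in linear time~\cite{FW}.

\begin{theorem}\label{thm:main}
Given a graph $G$ with positive integer weights and an integer $k$, one can in time
\[O(n+m)+3^k\cdot k^{O(1)}\]
find a cut of weight at least $\frac{w(G)}2+\frac{\msf(G)}4+\frac k4$, or decide that there is none.
\end{theorem}

This strengthens Theorem~\ref{thm:known} in three ways. The linear term no longer depends on $k$, the base drops from $8$ to $3$, and the cut is found within the same time. The first of these improvements comes from a kernel, which answers the question of~\cite{LPW,KS}.

\begin{theorem}\label{thm:kernel}
In time $O(n+m)+k^{O(1)}$, an instance $(G,k)$ of this problem can be turned into an equivalent instance $(G',k')$, where $k'\le k$ and $G'$ has $O(k)$ vertices and positive integer weights of size $O(k^9)$.
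\end{theorem}

Under the Exponential Time Hypothesis there is no $2^{o(k)}n^{O(1)}$-time algorithm even for unweighted graphs~\cite{CJM}, and hence no kernel with $o(k)$ vertices. The improved base does not rely on the weights being positive.

\begin{theorem}\label{thm:signed}
For arbitrary non-zero integer weights, with $\msf$ computed from their absolute values, the task of Theorem~\ref{thm:main} can be solved in time $3^k$ times a polynomial in the input size.
\end{theorem}

The question about the bounds of Gutin and Yeo has a negative answer, under standard assumptions.

\begin{theorem}\label{thm:hard}
The following hold for graphs with polynomially bounded positive integer weights.
\begin{enumerate}
\item[(a)] Given $G$, a DFS tree $D$ and $k$, deciding whether there is a cut of weight at least $\frac{w(G)}2+\frac{w(D)}4+k$ is $\mathsf{W[1]}$-hard with parameter $k$.
\item[(b)] Given $G$ and a maximum-weight matching $M$, deciding whether there is a cut of weight at least $\frac{w(G)}2+\frac{w(M)}2+1$ is $\mathsf{NP}$-hard. The same holds for a cut of weight greater than $\frac{w(G)}2+\frac{w(M)}2$.
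\end{enumerate}
\end{theorem}

\subsection{Algorithm Overview}

The algorithms in~\cite{CJM,EM,LPW} mark at most $3k$ vertices whose removal leaves a forest of cliques, using up to $k$ passes over the graph. Our kernel instead works with a constant number of spanning trees. The proof of the DFS-tree bound~\cite{GY} splits a tree into two families of induced stars, and orients the stars independently; for an earlier linear-time algorithm in the unweighted case see~\cite{NT}. We show that local defects of this construction can be exploited simultaneously, so that many defects yield a cut far above the bound. If there are few defects, we obtain a tree with few leaves, whose long paths run through sets of twins or through chains of odd cliques. Two simple reduction rules shrink both. These rules are essentially known~\cite{CGJM,FHLMSS}. Our contribution is the proof that they suffice, and that enough applications can be found in linear time.

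On the kernel we use one-way reduction rules, a technique from~\cite{CJM}. The earlier rules may spend eight branches to decrease $k$ by one. We get this down to three by contracting edges instead of deleting their endpoints. Contractions can create light edges, which disturb the minimum spanning tree. We control this by working on the smallest side of a two-vertex separator.

\section{Preliminaries}

Graphs are simple and have non-zero integer edge weights. A graph is \emph{positive} if all weights are positive, and a clique is \emph{uniform} if all its edges have the same weight. We set $w(u,v)=0$ if $uv$ is not an edge. We write $\|F\|$ for the sum of the absolute weights in a subgraph $F$. A spanning forest contains a spanning tree of every component, and $\msf(G)$ is the minimum of $\|F\|$ over all spanning forests. By $N[v]$ we denote the closed neighborhood of $v$, and by $N(X)$ the set of vertices outside $X$ with a neighbor in $X$.

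We describe cuts by \emph{assignments} $x\in\{\pm1\}^V$, and write $x(X)=\sum_{v\in X}x_v$. The \emph{value} and the \emph{excess} of $x$ are
\[\val(x)=-2\sum_{uv\in E}w(u,v)x_ux_v,\qquad \ex(x)=\val(x)-\msf(G).\]
The cut given by $x$ has weight $\frac{w(G)}2+\frac{\val(x)}4$, so we are looking for an assignment of excess at least $k$. Let $\kappa(G)$ be the maximum excess.

Both $\val$ and $\msf$ are sums over the blocks of $G$. Assignments of the blocks can be made to agree on the cut vertices by negating some of them. Hence $\kappa(G)$ is also the sum over the blocks. In particular, we may make a graph connected by identifying one vertex from each component.

\begin{definition}[Twins]
Adjacent vertices $u,v$ are \emph{twins} if $w(u,y)=\sgn(w(u,v))\cdot w(v,y)$ for all $y\ne u,v$. A \emph{twin set} is a non-empty set of pairwise twins.
\end{definition}

\emph{Switching} a vertex $v$ means negating $x_v$ and the weights of all edges at $v$. This preserves values and twins. By switching so that the relevant edges are positive, one sees that two distinct twins of a vertex are twins of each other. One also sees that a twin set $K$ can be switched into a uniform clique of some weight $\alpha_K>0$, all of whose vertices have the same weight $f_K(u)$ to each $u\notin K$. In a positive graph no switching is needed.

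\begin{definition}[Tilings]
A \emph{piece} is a vertex set $X$ together with an assignment of $G[X]$, extended by zero to $V$. Its value is computed in $G[X]$. The \emph{interaction} of $y,z\in\mathbb Z^V$ is $\sum_{u,v\in V}w(u,v)y_uz_v$. A \emph{tiling} is a partition of $V$ into pieces, and its value is the sum of their values. Its \emph{interaction graph} has the pieces as vertices, and their non-zero pairwise interactions as weighted edges. A piece is \emph{regular} if it is isolated in this graph.
\end{definition}

In a rooted forest, a \emph{leaf} is a vertex without children, ancestors lie \emph{above} their descendants, and a \emph{vertical path} leads from a vertex to a descendant. A rooted spanning forest $T$ is \emph{normal} if every edge of $G$ joins a vertex to one of its ancestors. It is \emph{admissible} if the children of every vertex are pairwise non-adjacent in $G$. DFS forests are normal, and normal forests are admissible.

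For admissible $T$, the \emph{star} of $u$ is the piece that consists of $u$, with sign $1$, and of every child $c$ of $u$, with sign $-\sgn w(u,c)$. Its value is $2\sum_c|w(u,c)|$. The stars of the vertices of even depth form a tiling $T_0$. The stars of the vertices of odd depth, together with the roots as singletons, form a tiling $T_1$. The average value of $T_0$ and $T_1$ is $\|T\|$. Part~(a) of the next lemma is the argument of Gutin and Yeo~\cite{GY}.

\begin{lemma}\label{lem:tiling}
The following can be found in linear time.
\begin{enumerate}
\item[(a)] Given an admissible forest $T$, an assignment of value at least $\|T\|$. Its excess is non-negative.
\item[(b)] Given a tiling of value $p$ whose interaction graph contains a forest with $q$ edges, an assignment of value at least $p+q$.
\item[(c)] Given an admissible forest $T$ such that $T_0$ and $T_1$ have $\nu$ irregular pieces in total, an assignment of excess at least $\nu/4$.
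\end{enumerate}
\end{lemma}
\begin{proof}
The interaction graph of a tiling can be built by bucket sorting. If we multiply each piece $X$ by a sign $\sigma_X$, we get an assignment whose value is the value of the tiling plus the value of $\sigma$ in the interaction graph. Choosing the signs greedily, one at a time, makes the second term non-negative. Doing this for the better of $T_0,T_1$ proves~(a). For~(b), choose $\sigma$ by applying~(a) to a DFS forest of the interaction graph. For~(c), the two interaction graphs contain forests with at least $\nu/2$ edges in total. Apply~(b) to both tilings and keep the better result.
\end{proof}

\section{Reducing to a Graph with $O(k)$ Vertices}

All graphs in this section are positive. We say that $G$ \emph{reduces to $G'$ with offset $d\ge0$} if $\kappa(G)=\kappa(G')+d$, and every assignment $x'$ of $G'$ can be \emph{lifted} in linear time to an assignment of $G$ with excess at least $\ex(x')+d$.

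\begin{lemma}\label{lem:reduce}
In time $O(n+m)$ one can either find an assignment of excess at least $k$, or reduce $G$ to a positive graph with $O(k)$ vertices, with a known offset $d<k$.
\end{lemma}

Besides removing isolated vertices, we use two rules. The first is a special case of a rule of Ferizovic et al.~\cite{FHLMSS}. The second is a weighted form of a rule from~\cite{CGJM,FHLMSS}.

\begin{krule}\label{rule:clique}
Let $Q$ be a uniform clique of odd size, and let $a,b\in Q$ be distinct, such that no vertex of $Q\setminus\{a,b\}$ has a neighbor outside $Q$.\\
\emph{Remove:} the vertices of $Q\setminus\{a,b\}$ and the edge $ab$.
\end{krule}

\begin{krule}\label{rule:twins}
Let $K$ be a twin set with $|K|\ge3$ and $\alpha_K(|K|-1)\ge\sum_{u\notin K}f_K(u)$.\\
\emph{Remove:} two vertices of $K$.
\end{krule}

We need four lemmas. We state them, derive Lemma~\ref{lem:reduce}, and prove them afterwards. The last three bound the size of some structure in terms of the excess $g$ of an assignment that is found along with it.

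\begin{lemma}\label{lem:sound}
If $G'$ arises from $G$ by a sequence of applications of Rules~\ref{rule:clique} and~\ref{rule:twins}, then $G$ reduces to $G'$. The offset can be computed in linear time.
\end{lemma}

\begin{lemma}\label{lem:leaves}
In a $2$-connected graph, one can find in linear time an assignment of excess $g\ge0$ and a normal spanning tree with $O(g+1)$ leaves.
\end{lemma}

A \emph{chain} is a vertical path composed of subpaths $Q_1,\dots,Q_t$, each starting at the vertex where the previous one ends, with two properties. Every $Q_i$ induces a uniform clique of odd size at least three, and every edge at an interior vertex of the chain lies within some $Q_i$.

\begin{lemma}\label{lem:paths}
Given an admissible spanning tree $T$ with $\lambda$ leaves, one can find in linear time an assignment of excess $g\ge0$, a set $Z$ of $O(g+\lambda)$ vertices, and vertex-disjoint chains with ends in $Z$, such that the following holds. The forest $T-Z$ consists of at most $|Z|$ vertical paths of vertices with one child, and each of these paths is a twin set or the interior of one of the chains.
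\end{lemma}

\begin{lemma}\label{lem:twinsets}
Let $V$ be partitioned into a set $R$ and $r$ twin sets, such that there are no edges between different twin sets and Rule~\ref{rule:twins} applies to none of them. Then one can find in linear time an assignment of excess $g\ge0$ with $|V|=O(g+|R|+r)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Suppose first that $G$ is $2$-connected. We reduce it to $O(g+1)$ vertices, where $g$ is the largest excess of an assignment of $G$ that we find along the way.

Take the tree $T$ from Lemma~\ref{lem:leaves}. Cut every maximal path of vertices with one child into \emph{segments} of five consecutive vertices, leaving at most four vertices at its end. A segment is \emph{pure} if it is a twin set. Two pure segments are either completely adjacent or not adjacent at all.

We process the pure segments as in the majority vote algorithm~\cite{BM}. Put an unprocessed pure segment on an empty stack, declare it processed, and scan the neighbors of one of its vertices $v$. Whenever a neighbor $u$ lies in an unprocessed pure segment, declare that segment processed. If $u$ and $v$ are twins, push the segment. Otherwise, pop a segment and \emph{pair} the two. Stop when the stack is empty or the scan is complete. If the stack is then non-empty, call the union of its segments a \emph{group}. Repeat until all pure segments are processed.

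With the weights at $v$ stored in an array, the twin test takes time $O(\deg u)$, so the total time is linear. Every pure segment is paired or lies in a group. Groups are twin sets. Different groups are non-adjacent, because all pure segments adjacent to a group have been processed when the group is formed.

For every pair of segments, exchange the positions of their middle vertices in $T$. Paired segments are completely adjacent, so the result is an admissible tree of the same shape. Apply Lemma~\ref{lem:paths} to this tree.

Every modified segment meets $Z$. Indeed, it is a clique whose middle vertex is not a twin of the other four, so it does not lie in a twin set. If it were in the interior of a chain, then its first and last vertex would lie in a common clique $Q_i$, and its three inner vertices would be twins.

Now consider a path of $T-Z$ that is a twin set. All but at most eight of its vertices lie in segments contained in the path. These segments are unmodified and pure, so they belong to a group. Being a clique, the path meets at most one group.

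Apply Rule~\ref{rule:clique} to all cliques of all chains, and remove the interior vertices of chains that are left isolated. Restrict the groups to the remaining vertices outside $Z$. No edge at these vertices was removed. We thus have at most $|Z|$ pairwise non-adjacent twin sets, which cover all but at most $9|Z|$ vertices. Apply Rule~\ref{rule:twins} to each of these sets as often as possible; the sums in the rule do not change meanwhile. By Lemma~\ref{lem:twinsets}, whose assignment we lift to $G$, only $O(g+1)$ vertices remain.

For general $G$, pass to the disjoint union of its blocks. For each block $B$ we get an assignment of excess $g_B\ge0$ and a reduced graph with $O(g_B+1)$ vertices; this is trivial if $B$ has at most two vertices. If $\sum_Bg_B\ge k$, we combine the assignments and are done. Otherwise, we solve the reduced graphs with $g_B=0$ by brute force, delete them, and add their maximum excess to the offset. The other reduced graphs have $O(\sum_Bg_B)=O(k)$ vertices in total. If the total offset is at least $k$, we lift the assignment from Lemma~\ref{lem:tiling}(a).
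\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
In Rule~\ref{rule:clique}, let $\alpha$ be the edge weight of $Q$. The edges of $Q$ contribute $\alpha(|Q|-x(Q)^2)\le\alpha(|Q|-1)$ to the value. For any $x_a,x_b$, the other signs in $Q$ can be chosen to give equality. Moreover, $\msf(G)\le\msf(G')+\alpha(|Q|-1)$.

In Rule~\ref{rule:twins}, if $x$ is constant on $K$, then negating one vertex of $K$ does not decrease the value. By symmetry, some optimal assignment therefore gives opposite signs to the two removed vertices. The edges at these two vertices then contribute exactly $2\alpha_K$, whatever the other signs are. Since a vertex of $K$ remains, $\msf(G)\le\msf(G')+2\alpha_K$.

In both cases, lifting takes time proportional to the number of removed vertices. The offset of a sequence is the sum of the above contributions minus the total decrease of $\msf$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leaves}]
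Start with a DFS tree $T$. Its root has one child. We may assume that $T$ is not a path, so every leaf $\ell$ has a nearest ancestor $p$ with at least two children, and $p$ has a parent $q$. The \emph{leg} of $\ell$ is the path from $p$ to $\ell$, without $p$. We say that $\ell$ has a \emph{gap} if some proper ancestor of $\ell$ is not adjacent to $\ell$, but lies below a neighbor of $\ell$.

\emph{Rotating legs.} Suppose that $\ell$ has no gap and is not adjacent to $q$. Then its highest neighbor $r$ is $p$ or lies on the leg. Since $r$ is not a cut vertex, some vertex $y$ of the leg below $r$ has a neighbor above $r$. The parent of $y$ is adjacent to $\ell$, so we can reverse the subpath from $y$ to $\ell$, as in P\'osa's rotations~\cite{Posa}. The tree stays normal, and the highest neighbor of the new leaf $y$ is above $r$. We repeat this as long as possible.

No vertex plays the role of $\ell$ twice. At most $\deg\ell$ vertices of the leg lie below $r$, and all earlier reversals in the leg took place below $r$. So if we store for each vertex the initial depth of its highest neighbor, a step takes time $O(\deg\ell)$. The total time is linear.

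\emph{Inserting legs.} For every $p$ that has a leg whose leaf is adjacent to $q$, choose one such leg, and insert it upside down between $q$ and $p$. We do this for all $p$ at once. The tree stays normal, no new leaves arise, and gaps persist. If the leaf of another leg at $p$ is adjacent to $q$, it now has a gap, as it is not adjacent to the inserted vertices. Thus in the resulting tree $T$ every leaf has a gap. Moreover, a leaf that is adjacent to its grandparent is the only child of its parent.

\emph{Counting leaves.} If a leaf is not adjacent to its grandparent, then its star interacts with the star of the grandparent, and is thus irregular. Let $L$ be the set of all other leaves. We define two more trees.
\begin{itemize}
\item In $T'$, every $\ell\in L$ becomes a child of a neighbor $u$ whose child towards $\ell$ is a proper ancestor of $\ell$ not adjacent to $\ell$. Such a $u$ exists because of the gap. As $T$ is normal, $T'$ is admissible.
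\item In $T''$, every $\ell\in L$ changes places with its parent. This tree is normal.
\end{itemize}
Let $v$ be the parent in $T$ of some $\ell\in L$, and let $z$ be the highest neighbor of $v$ in $T$. The vertex $v$ is a leaf of both $T'$ and $T''$, at depths of different parity. The vertex $z$ keeps its depth and its parent in both trees. Let $X$ be the star of the parent of $z$, or the singleton $\{z\}$ if $z$ is the root. In one of the two trees, $X$ and the star $\{v\}$ belong to the same tiling. Now $v$ is adjacent to $z$ but not to its parent, and all other vertices of $X$ have the same sign as $z$. As weights are positive, $\{v\}$ is irregular.

So the number of leaves of $T$ is at most the total number of irregular pieces for $T$, $T'$ and $T''$. Lemma~\ref{lem:tiling}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
A \emph{window} is a vertical path $(u_1,u_2,u_3,u_4)$ of vertices with one child each. It is the union of the stars of $u_1$ and $u_3$, and \emph{its tiling} is the one among $T_0,T_1$ that contains these stars. For a window we write
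\begin{align*}
a&=w(u_1,u_2),& b&=w(u_2,u_3),& c&=w(u_3,u_4),\\
p&=w(u_1,u_3),& q&=w(u_2,u_4),& r&=w(u_1,u_4).
\end{align*}
Let $q'=q$ if $q>0$, and $q'=c$ otherwise. The window is \emph{good} if the following hold.
\begin{enumerate}
\item[(W1)] Each of the chords $u_1u_3$, $u_2u_4$ that is present is at least as heavy as both tree edges it spans.
\item[(W2)] If $p>0$, then $p+q'\le a+c$.
\item[(W3)] Every assignment of the window of value at least $2(a+c)$ has value exactly $2(a+c)$, and has interaction zero with every piece of the window's tiling outside the window.
\end{enumerate}
A window can be tested by scanning four adjacency lists, and each vertex lies in at most four windows. So all bad windows are found in linear time.

\begin{claim}\label{claim:bad}
If there are $s$ bad windows, an assignment of excess $\Omega(s)$ can be found in linear time.
\end{claim}

We prove the claim below. Let $Z_0$ consist of all vertices that do not have exactly one child, and of the first vertices of all bad windows. Then $|Z_0|=O(g+\lambda)$. Each component of $T-Z_0$ is a vertical path whose last vertex has its child in $Z_0$, so there are at most $|Z_0|$ components. Fix a component $v_1,\dots,v_h$. All windows within it are good. For $3\le i\le h-2$, call $v_i$ a \emph{joint} if $v_{i-1}$ and $v_{i+1}$ are non-adjacent, and \emph{plain} otherwise.

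\emph{Step 1: The shape of a window.} The assignments $(+,-,+,-)$ and $(+,-,-,+)$ have average value $2(a+c)$. By (W3) both have exactly this value, which means
\begin{equation}\label{eq:window}
p+q=b+r.
\end{equation}
This says that the two stars of the window do not interact. Taking the sum and the difference of the two assignments in (W3), we see that both stars are regular. Also, (W1) and (W2) show that $p>0$ implies $p=a$ and $q'=c$.

We claim that a plain vertex $v_i$ forms a uniform triangle with $v_{i-1}$ and $v_{i+1}$. The window starting at $v_{i-1}$ gives $w(v_{i-1},v_{i+1})=w(v_{i-1},v_i)$. In the window starting at $v_{i-2}$ we therefore have $q=b$, and we need $q=c$. If $p>0$, we know this already. If $p=0$, then $r=0$ by~\eqref{eq:window}, and $(+,-,+,+)$ has value $2(a+2q-c)$. So $q\le c$ by (W3), and $q\ge c$ by (W1).

Now apply~\eqref{eq:window} to the window with middle vertices $v_i,v_{i+1}$, where $3\le i\le h-3$. They cannot both be joints. If both are plain, the window is a uniform clique. If one is a joint, the window is a uniform triangle with a pendant edge at the joint.

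\emph{Step 2: Propagation.} Call $f\colon V\to\mathbb Z$ \emph{balanced at $u$} if $f(u)$ is the sum of $f$ over the children of $u$. If $f(u)=\sum_vw(u,v)z_v$, this says that $z$ has interaction zero with the star of $u$. Likewise, $f$ vanishes at the root if and only if $z$ has interaction zero with the root singleton. We use the following fact.
\begin{quote}
$(*)$ If $f$ vanishes at the root and is balanced at every vertex outside $\{v_i,\dots,v_j\}$, then $f$ vanishes outside $\{v_{i+1},\dots,v_j\}$.
\end{quote}
Indeed, by induction from the leaves, $f$ vanishes off the path from the root to $v_j$. It is then constant on the path from the root to $v_i$.

\emph{Step 3: Consecutive plain vertices $v_i,v_{i+1}$ are twins.} Let $z$ be the star of $v_i$, and let $f(u)=w(u,v_i)-w(u,v_{i+1})$. The star $z$ is regular in its own tiling. Further, the window starting at $v_{i-1}$ is a uniform clique, in which $(+,+,-,-)$ and $(+,-,+,-)$ both have value $2(a+c)$. Their difference is $2z$. By (W3), $z$ also has interaction zero with all pieces of the other tiling, except possibly the stars of $v_{i-1}$ and $v_{i+1}$. By $(*)$, $f$ vanishes outside $\{v_i,v_{i+1}\}$.

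\emph{Step 4: Between two joints.} Let $v_i,v_j$ with $i<j$ be successive joints. By Steps~1 and~3, $P=\{v_{i+1},\dots,v_{j-1}\}$ is a twin set, and all edges within $P$ and from $P$ to $v_i,v_j$ are present and have the same weight $\alpha$. We show that $j-i$ is even and $N(P)=\{v_i,v_j\}$. Let $f(u)=w(u,v_{i+1})$, which equals $w(u,v_{j-1})$ for $u\notin P$.

In the window starting at $v_{i-1}$, both $(+,-,+,+)$ and $(+,-,-,+)$ have value $2(a+c)$, and they differ only at $v_{i+1}$. So the single vertex $v_{i+1}$ has interaction zero with every piece of that window's tiling outside the window. Symmetrically, the same holds for $v_{j-1}$ and the window starting at $v_{j-2}$.

If $j-i$ were odd, the first of these statements would make $f$ balanced at $v_j$. But $f(v_j)=\alpha$ and $f(v_{j+1})=0$. So $j-i$ is even, and the two windows have different tilings. Hence $f$ vanishes at the root and is balanced outside $\{v_{i-1},\dots,v_j\}$. By $(*)$, we get $N(P)=\{v_i,v_j\}$.

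\emph{Step 5: Three successive joints $v_i,v_j,v_l$.} The stars of $v_i$ and $v_j$ lie in the same tiling and are regular. By Step~4, their interaction is $w(v_i,v_j)-\alpha$. Hence $\{v_i,\dots,v_j\}$ is a uniform clique of odd size.

The stars $\{v_{j-1},v_j\}$ and $\{v_j,v_{j+1}\}$ are regular and lie in different tilings. By Step~4, neither $v_{j-1}$ nor $v_{j+1}$ has a neighbor outside $\{v_i,\dots,v_l\}$. So $f(u)=w(u,v_j)$ vanishes at the root and is balanced outside $\{v_{i-1},\dots,v_l\}$. By $(*)$, all neighbors of $v_j$ lie in $\{v_i,\dots,v_l\}$.

Thus, if there are at least three joints, the path from the first to the second-to-last joint is a chain. To obtain $Z$, add to $Z_0$ from every component its first two and last two vertices, its first joint, and its last two joints, as far as these exist. Every remaining path is the interior of a chain, or consists of plain vertices and is a twin set.
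\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:bad}]
A window meets at most six others. We can thus greedily select $s'\ge s/21$ disjoint windows that violate the same condition.

If it is (W1), we can exchange a tree edge for a lighter chord in each of them. So $\|T\|\ge\msf(G)+s'$, and we apply Lemma~\ref{lem:tiling}(a) to $T$.

If it is (W2), we modify each of them as follows. Make $u_3$ the child of $u_1$, and $u_2$ a child of $u_3$. Make $u_4$ the child of $u_2$ if they are adjacent, and otherwise keep it as a child of $u_3$. The tree stays admissible, and its weight grows by $p+q'-a-c\ge1$ per window. Again we apply Lemma~\ref{lem:tiling}(a).

If it is (W3), each window has an assignment that either has value greater than $2(a+c)$, or has value $2(a+c)$ and interacts with an outside piece, its \emph{witness}. Draw an arc from a window to the selected window with the same tiling that contains its witness, if there is one. Out-degrees are at most one, so this graph can be $3$-colored in linear time. Keep the windows of a largest color class. For each of them, replace its two stars by one piece carrying the chosen assignment. Their witnesses are still pieces. Each kept window thus increases the value of its tiling, or is joined to its witness in the interaction graph, and these edges form a forest. By Lemma~\ref{lem:tiling}(b), one of the two tilings gives an assignment of value at least $\|T\|+s'/6$.
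\end{proof}

It remains to deal with large twin sets. The idea is to place their vertices opposite to outside neighbors rather than opposite to each other.

\begin{proof}[Proof of Lemma~\ref{lem:twinsets}]
Move all twin sets with at most two vertices to $R$, which adds at most $2r$ vertices. Each remaining twin set $K$ satisfies $\alpha_K(|K|-1)<\sum_uf_K(u)$, so $\emptyset\ne N(K)\subseteq R$. Choose a \emph{representative} in $K$, and a second vertex if $|K|$ is even. These vertices and $R$ form the \emph{core} $U$. The other vertices of $K$ are \emph{spare}. They form a set $K^\circ$ of even size.

\emph{A forest on the core.} Order $U$ one component at a time. Start each component in $R$, and always append a vertex that has an earlier neighbor, preferring representatives. Let the parent of a vertex be its latest earlier neighbor. This gives an admissible forest $T$ of $G[U]$, since of two adjacent vertices, the later one cannot have a parent that precedes both. Let $a_u$ be the weight of the edge from $u$ to its parent, and let $t_u\le a_u$ be the least weight of an edge from $u$ to an earlier vertex. Both are zero for roots.

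Let $u_K$ be the first vertex of $N(K)$. It precedes $K\cap U$, and the representative of $K$ precedes all other vertices of $N(K)$. Hence
\begin{equation}\label{eq:late}
t_u\le f_K(u)\qquad\text{for all }u\in N(K)\setminus\{u_K\}.
\end{equation}
Call $K$ \emph{light} if $f_K(u)<\alpha_K$ for some $u\in N(K)$. Connecting every spare vertex to the core by a lightest edge shows
\begin{equation}\label{eq:msf}
\msf(G)\le\sum_{u\in U}t_u+\sum_K\alpha_K|K^\circ|-\sum_{K\text{ light}}|K^\circ|.
\end{equation}

\emph{Attachments.} If $K$ is not light, then $\sum_u\lfloor f_K(u)/\alpha_K\rfloor\ge\frac12\sum_uf_K(u)/\alpha_K\ge\frac12|K^\circ|$. So we can \emph{attach} half of the vertices of $K^\circ$ to vertices of $N(K)$, at most $f_K(u)/\alpha_K$ of them to each $u$. Such an attachment has \emph{weight} $f_K(u)$. It is \emph{late} if $u\ne u_K$. Its \emph{type} is the $j\in\{0,1\}$ for which the star of $u$ is not in $T_j$.

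We now cancel attachments as long as one of two steps is possible. If a vertex has exactly one late attachment, we cancel it. If a twin set has an odd number of attachments of some type, we cancel one of these. The first step occurs at most $|R|$ times, and so the second occurs at most $2r+|R|$ times. With a queue, this takes linear time. The number of remaining attachments is
\[A\ge\tfrac12\sum_{K\text{ not light}}|K^\circ|-2|R|-2r.\]
Let $U'\subseteq R$ be the set of vertices that still have late attachments. Each has at least two.

\emph{Two tilings of $G$.} For $j\in\{0,1\}$, modify $T_j$ as follows. Every vertex with late attachments of type $j$ leaves the star of its parent and starts a new piece. Every spare vertex with an attachment of type $j$ to a vertex $u$ joins the piece of $u$, with sign opposite to $u$. In each $K$, the other spare vertices are even in number. We split them into pieces of two vertices with opposite signs, which have value $\alpha_K$ per vertex.

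Consider the $s$ vertices of $K$ that join the piece of $u$ through attachments to $u$. No other spare vertex of that piece is adjacent to them, because a vertex with late attachments is the only core vertex in its piece. If the piece has further core vertices, then $u=u_K$. In that case, the parent of $u$ is not adjacent to $K$, and the other core vertices have the same sign as $u$. Since $s\alpha_K\le f_K(u)$, the $s$ vertices add at least
\[2sf_K(u)-\alpha_Ks(s-1)\ge s\alpha_K+sf_K(u)\]
to the value. So if $W$ is the total weight of the attachments, the two tilings have average value at least
\[\sum_{u\in U\setminus U'}a_u+\sum_K\alpha_K|K^\circ|+\frac W2.\]
By~\eqref{eq:late}, two late attachments at $u\in U'$ have total weight at least $2t_u$. Hence $W\ge2\sum_{u\in U'}t_u+A-2|R|$. By~\eqref{eq:msf} and Lemma~\ref{lem:tiling}(b), we find an assignment of excess at least
\[\frac A2-|R|+\sum_{K\text{ light}}|K^\circ|\ \ge\ \frac14\sum_K|K^\circ|-2|R|-r.\]
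We return the better of this assignment and one of non-negative excess. As $|U|\le|R|+2r$, the lemma follows.
\end{proof}

\section{Solving \MCV{} by Branching}

From now on, edge weights may be negative. As in~\cite{CJM,LPW}, we use an auxiliary problem. In \MCV{}, we are also given functions $\varphi_v\colon\{\pm1\}\to\mathbb Z\cup\{-\infty\}$, and seek an assignment maximizing $\val(x)+\sum_v\varphi_v(x_v)$. The value $-\infty$ lets us \emph{pin} the sign of a vertex. The edges at a pinned vertex can be changed arbitrarily, since this can be compensated in the vertex weights of their other endpoints.

\begin{lemma}\label{lem:branch}
Given a connected graph $G$, one can compute in polynomial time an integer $\Gamma\ge0$ and an assignment of excess at least $\Gamma$, such that \MCV{} on $G$ can be solved in time $3^\Gamma$ times a polynomial.
\end{lemma}

Let $H$ be a $2$-connected graph with at least five vertices. We write $|uv|$ for $|w(u,v)|$, and $t(v)$ for the least absolute weight of an edge at $v$. A common neighbor $y$ of $u$ and $v$ is \emph{uneven} if $|uy|\ne|vy|$. A vertex set $C$ is \emph{tame} if it contains a twin set $K$ such that every component of $H[C]-K$ is a twin set.

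If no two vertices separate $H$, let $C=V(H)$. Otherwise, choose a separator $\{a,b\}$ and a component $C$ of $H-\{a,b\}$ such that $|C|$ is minimum. In both cases,
\begin{equation}\label{eq:nonsep}
H-\{u,v\}\text{ is connected for every edge $uv$ with }u\in C.
\end{equation}
To see this in the second case, note that $v\in C\cup\{a,b\}$, and that every component of $H-\{a,b\}$ is adjacent to both $a$ and $b$. So the vertices outside $C\cup\{v\}$ induce a connected graph. A second component of $H-\{u,v\}$ would thus be a proper subset of $C$, contrary to the choice of $C$.

Each of the following rules turns $H$ into a smaller graph $H'$. Pairs whose weight becomes zero are non-edges. Rules~\ref{rule:edge} and~\ref{rule:triple} are variants of rules in~\cite{CJM,LPW}, with preconditions that guarantee a gain of two. The operations in Rules~\ref{rule:contract} and~\ref{rule:replace} are standard; see~\cite{CGJKR} and~\cite{Barahona}, respectively.

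\begin{krule}\label{rule:edge}
Let $uv$ be an edge meeting $C$ with $2|uv|\ge t(u)+t(v)+2$.\\
\emph{Remove:} $u$ and $v$.\quad\emph{Gain:} $2$.
\end{krule}

\begin{krule}\label{rule:contract}
Let $uv$ be an edge meeting $C$ whose ends are not twins. Suppose that they have at most one uneven common neighbor $y$, and that $\min(|uy|,|vy|)\le|uv|$ if $y$ exists. Let $\varepsilon=\sgn w(u,v)$.\\
\emph{Replace:} $u$ and $v$ by a vertex $z$ with $w(z,\cdot)=w(u,\cdot)-\varepsilon w(v,\cdot)$.\quad\emph{Gain:} $1$.
\end{krule}

\begin{krule}\label{rule:triple}
Let $u,v,q$ be an induced path with $v\in C$, where $u$ has a twin $u'$ with $|uu'|<|uv|$.\\
\emph{Remove:} $u$, $v$ and $q$.\quad\emph{Gain:} $2$.
\end{krule}

\begin{krule}\label{rule:replace}
Let $C\ne V(H)$ be tame. Let $m_+$ and $m_-$ be the largest contributions to $\val$ of the edges meeting $C$, subject to $x_a=x_b$ and $x_a\ne x_b$, respectively.\\
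\emph{Remove:} $C$, and add $\omega=(m_--m_+)/4$ to $w(a,b)$.\quad\emph{Gain:} $1$.
\end{krule}

Here $\omega$ is an integer, because the two possible contributions of any edge are congruent modulo $4$. We call a block \emph{terminal} if it has at most four vertices or its vertex set is tame. Three properties are needed.

\begin{lemma}\label{lem:tame}
If $C$ is tame, then \MCV{} on $H[C]$ can be solved in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:gain}
Let $H'$ arise from $H$ by one of Rules~\ref{rule:edge}--\ref{rule:replace}, with gain $\gamma$. Then $H'$ is connected, and in polynomial time
\begin{enumerate}
\item[(i)] any assignment $x'$ of $H'$ can be turned into an assignment of $H$ with excess at least $\ex(x')+\gamma$;
\item[(ii)] any instance of \MCV{} on $H$ can be reduced to at most $3^\gamma$ instances on $H'$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:applies}
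If none of Rules~\ref{rule:edge}--\ref{rule:triple} applies, then $C$ is tame, and a suitable twin set $K$ can be found in polynomial time. Thus Rule~\ref{rule:replace} applies or $H$ is terminal.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Split $G$ into blocks. To each block with at least five vertices, apply the first applicable rule, and recurse on the result. By Lemma~\ref{lem:applies}, we stop only at terminal blocks. The quantity $\rho(H)=|V(H)|-1$ is additive over the blocks of a connected graph, and every rule decreases it. So at most $n$ rules are applied. Let $\Gamma(H)$ be the total gain in the recursion starting from $H$, and let $\Gamma=\Gamma(G)$. We take assignments of non-negative excess on the terminal blocks. Lemma~\ref{lem:gain}(i) then gives an assignment of $G$ with excess at least $\Gamma$.

We solve \MCV{} along the same recursion, and show by induction that an instance on $H$ leads to at most $3^{\Gamma(H)}\rho(H)^2$ instances on terminal blocks. Every rule leaves at least two vertices, so we may assume $\rho\ge1$. The claim is then clear for terminal blocks, and for a rule it follows from Lemma~\ref{lem:gain}(ii).

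Suppose that $H$ has blocks $B_1,\dots,B_s$, where $B_1$ has the most vertices. Root the block-cut tree at $B_1$ and work upwards. Solve each other block twice, once for each sign of its parent cut vertex, and store the two optima as the new vertex weights of that vertex. Finally, solve $B_1$ once. The claim follows from
\[\rho(B_1)^2+2\sum_{i>1}\rho(B_i)^2\le\Big(\sum_i\rho(B_i)\Big)^2=\rho(H)^2.\]
Terminal instances are solved by brute force or by Lemma~\ref{lem:tame}. The recursion has depth $O(n)$, and each level increases the sum of the absolute values of all finite weights by at most a constant factor. So we use $3^\Gamma n^{O(1)}$ operations, on numbers that have $O(n)$ more bits than the input weights.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
After switching, the contribution of the edges meeting the twin set $K$ depends on the signs in $K$ only through $x(K)$. Try all $|K|+1$ values of $x(K)$. For each, the best signs in $K$ are found by sorting by $\varphi_v(1)-\varphi_v(-1)$, as in~\cite{CJM}, and the edges leaving $K$ become vertex weights. The components of $H[C]-K$ are then independent, and each is solved by the same sorting argument.
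\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
For Rules~\ref{rule:edge} and~\ref{rule:triple}, part~(ii) follows by trying the at most $8\le3^2$ assignments of the removed vertices.

\emph{Rule~\ref{rule:edge}.} The graph $H'$ is connected by~\eqref{eq:nonsep}. Add to $x'$ a piece on $\{u,v\}$ of value $2|uv|$, negated if this is better. The value grows by at least $2|uv|$. At least one of $u,v$ has an edge lighter than $uv$, so lightest edges at $u$ and at $v$ together connect both vertices to $H'$. Hence $\msf(H)\le\msf(H')+t(u)+t(v)$, and the excess grows by at least $2$.

\emph{Rule~\ref{rule:contract}.} As $u,v$ are not twins, $z$ has a neighbor, so $H'$ is connected by~\eqref{eq:nonsep}. Setting $x_u=x'_z$ and $x_v=-\varepsilon x'_z$ gives $\val(x)=\val(x')+2|uv|$. Take a minimum spanning tree of $H'$, replace each edge $zy$ by the lightest edge of $H$ between $y$ and $\{u,v\}$, and add $uv$. This is a spanning tree of $H$. If $y$ is not uneven, the replacement is no heavier than $zy$. If $y$ is uneven, it is heavier by at most $|uv|-1$. So $\msf(H)\le\msf(H')+2|uv|-1$, which proves~(i).

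For~(ii), the assignments with $x_v=-\varepsilon x_u$ form a single instance on $H'$. Each of the two other choices of $(x_u,x_v)$ gives an instance on $H'-z$, which we view as an instance on $H'$ with $z$ pinned.

\emph{Rule~\ref{rule:triple}.} The graph $H-\{v,q\}$ is connected by~\eqref{eq:nonsep}. It contains the twin $u'$, so it stays connected when $u$ is removed. The induced path has an assignment of value $2|uv|+2|vq|$, which we add as for Rule~\ref{rule:edge}. Since $\msf(H)\le\msf(H')+|uu'|+|uv|+|vq|$, the excess grows by at least $|uv|-|uu'|+|vq|\ge2$.

\emph{Rule~\ref{rule:replace}.} The graph $H'$ is connected through the other components of $H-\{a,b\}$. Let $\bar m=(m_++m_-)/2$. Given $x_a$ and $x_b$, the largest contribution of the edges meeting $C$ is $\bar m-2\omega x_ax_b$. So by Lemma~\ref{lem:tame}, we can extend $x'$ to an assignment of value $\val(x')+\bar m$.

Let $J$ consist of the edges meeting $C$, together with the pair $ab$ with weight $-\omega$. The maximum value in $J$ is $\bar m$. Run a DFS in $J$ that starts at $a$ and first moves into $C$. Since $J-a$ is connected, the resulting tree $D$ avoids $ab$. By Lemma~\ref{lem:tiling}(a), $\|D\|\le\bar m$. Let $T'$ be a minimum spanning tree of $H'$. From $T'\cup D$, delete $ab$ if it is present, and otherwise delete any edge on a cycle. This leaves a spanning tree of $H$. Hence $\msf(H)\le\msf(H')+\bar m-1$, which proves~(i).

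For~(ii), pin $a$ in each of the two possible ways. For both signs of $b$, Lemma~\ref{lem:tame} gives the best contribution of $C$ and its incident edges, which we add to $\varphi_b$. As $a$ is pinned, we can also compensate for the change of $w(a,b)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:applies}]
Every edge satisfies $|uv|\ge\max(t(u),t(v))$. Since Rule~\ref{rule:edge} does not apply,
\begin{equation}\label{eq:levels}
|uv|=\max(t(u),t(v))\quad\text{and}\quad|t(u)-t(v)|\le1\qquad\text{for every edge $uv$ meeting $C$.}
\end{equation}
So adjacent $u,v\in C$ with $t(u)=t(v)$ have no uneven common neighbor. Since Rule~\ref{rule:contract} does not apply, they are twins.

Let $c$ be the minimum of $t$ on $C$, and let $K$ be a component of the graph induced by $\{v\in C:t(v)=c\}$. Then $K$ is a twin set. Fix $u\in K$, and let $v\in C\setminus K$ be any neighbor of $u$. Then $t(v)=|uv|=c+1$, so $u$ and $v$ are not twins. By~\eqref{eq:levels}, each of their uneven common neighbors $y$ has $t(y)=|uy|=c$. As Rule~\ref{rule:contract} does not apply to $uv$, there are at least two of them.

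Suppose that none of them lies in $C$. Then they are $a$ and $b$. Since $t(u)=t(a)$, by~\eqref{eq:levels} only $b$ can be an uneven common neighbor of $u$ and $a$, and $|ub|=c=|ua|$. The vertices $u$ and $a$ are not twins, because $a$ has a neighbor outside $C\cup\{b\}$. So Rule~\ref{rule:contract} applies to $ua$, a contradiction.

Hence one of them lies in $C$, and thus in $K$. It is a twin $u'$ of $u$ with $|uu'|<|uv|$. As Rule~\ref{rule:triple} does not apply, $N[v]\subseteq N[u]$. This inclusion also holds for all $v\in K$. Since $H[C]$ is connected, it follows that $C\subseteq N[u]$. So $t$ equals $c+1$ on $C\setminus K$, and every component of $H[C]-K$ is a twin set.
\end{proof}

\section{Conclusion}

We now assemble the algorithmic results. Theorem~\ref{thm:hard} is proved in Appendix~\ref{app:hard}.

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Make $G$ connected and apply Lemma~\ref{lem:branch}. If $\Gamma\ge k$, return the assignment it provides. Otherwise, compute an optimal assignment by solving \MCV{} with all vertex weights zero.
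\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In time $O(n+m)$, Lemma~\ref{lem:reduce} finds the desired cut, or reduces $G$ to a graph $G'$ with $O(k)$ vertices and offset $d<k$. In the latter case, we run the algorithm of Theorem~\ref{thm:signed} on $(G',k-d)$. It uses $3^kk^{O(1)}$ operations on numbers of $O(k)$ words. If it finds an assignment, we lift it to $G$ in linear time. Otherwise, $\kappa(G)<k$.
\end{proof}

For the kernel, we also need to bound the weights. The following lemma is proved in Appendix~\ref{app:weights}.

\begin{lemma}\label{lem:weights}
Let $G$ be a connected positive graph on $n\ge2$ vertices. In polynomial time, one can either conclude that $\kappa(G)\ge k$, or replace the edge weights by positive integers of size at most $n^8k$ without changing whether $\kappa(G)\ge k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Apply Lemma~\ref{lem:reduce}, make the resulting graph connected, and apply Lemma~\ref{lem:weights} with $k'=k-d$. If one of these steps determines the answer, or no edge remains, output an equivalent instance of constant size.
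\end{proof}

\subsection{Open Problems}

\paragraph{A smaller base.} We have no reason to believe that $3$ is optimal. Reaching base $2$ with our approach would require a cheaper substitute for the contraction in Rule~\ref{rule:contract}, as well as for Rule~\ref{rule:triple}.

\paragraph{Kernels in more general settings.} Our kernel uses positivity of the weights in several places, for instance to exclude adjacent joints. Does it extend to the setting of Theorem~\ref{thm:signed}? The question from~\cite{LPW} about other $\lambda$-extendible properties in weighted graphs is also not addressed here.

\paragraph{Constant distance from the DFS-tree bound.} Theorem~\ref{thm:hard}(a) leaves room for an algorithm that is polynomial for every fixed $k$. We do not know whether one exists.

\begin{thebibliography}{99}
\bibitem{Barahona} F.~Barahona. The max-cut problem on graphs not contractible to $K_5$. \emph{Oper. Res. Lett.} 2, 1983.
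\bibitem{BM} R.~S. Boyer and J~S. Moore. MJRTY: A fast majority vote algorithm. In \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}, 1991.
\bibitem{CGJKR} R.~Crowston, G.~Gutin, M.~Jones, E.~J. Kim and I.~Z. Ruzsa. Systems of linear equations over $\mathbb F_2$ and problems parameterized above average. In \emph{SWAT}, 2010.
\bibitem{CGJM} R.~Crowston, G.~Gutin, M.~Jones and G.~Muciaccia. Maximum balanced subgraph problem parameterized above lower bound. \emph{Theoret. Comput. Sci.} 513, 2013.
\bibitem{CJM} R.~Crowston, M.~Jones and M.~Mnich. Max-Cut parameterized above the Edwards-Erd\H{o}s bound. \emph{Algorithmica} 72, 2015.
\bibitem{DF} R.~G. Downey and M.~R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. \emph{Theoret. Comput. Sci.} 141, 1995.
\bibitem{Edwards} C.~S. Edwards. Some extremal properties of bipartite subgraphs. \emph{Canad. J. Math.} 25, 1973.
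\bibitem{EM} M.~Etscheid and M.~Mnich. Linear kernels and linear-time algorithms for finding large cuts. \emph{Algorithmica} 80, 2018.
\bibitem{FHLMSS} D.~Ferizovic, D.~Hespe, S.~Lamm, M.~Mnich, C.~Schulz and D.~Strash. Engineering kernelization for maximum cut. In \emph{ALENEX}, 2020. arXiv:1905.10902.
\bibitem{FW} M.~L. Fredman and D.~E. Willard. Trans-dichotomous algorithms for minimum spanning trees and shortest paths. \emph{J. Comput. System Sci.} 48, 1994.
\bibitem{GY} G.~Gutin and A.~Yeo. Lower bounds for maximum weighted cut. \emph{SIAM J. Discrete Math.} 37, 2023.
\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.
\bibitem{KS} S.~Khargeliia and D.~Sagunov. Exploiting spanning trees for directed acyclicity. arXiv:2607.07705, 2026.
\bibitem{LPW} J.~Lill, K.~Petrova and S.~Weber. Linear-time MaxCut in multigraphs parameterized above the Poljak-Turz\'ik bound. \emph{Algorithmica} 87:983--1007, 2025. arXiv:2407.01071.
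\bibitem{NT} N.~V. Ngoc and Zs.~Tuza. Linear-time approximation algorithms for the max cut problem. \emph{Combin. Probab. Comput.} 2, 1993.
\bibitem{PT} S.~Poljak and D.~Turz\'ik. A polynomial time heuristic for certain subgraph optimization problems with guaranteed worst case bound. \emph{Discrete Math.} 58, 1986.
\bibitem{Posa} L.~P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Math.} 14, 1976.
\bibitem{Schaefer} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{STOC}, 1978.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:weights}}\label{app:weights}

Let $D$ be a DFS tree of $G$, and let $I$ range over the fewer than $n^2$ vertical paths with at least two vertices. We call $I$ even or odd according to its number of vertices. There are unique integers $c_I$ with
\begin{equation}\label{eq:basis}
w(u,v)=\sum_{I\ni u,v}c_I\qquad\text{for all }u\ne v.
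\end{equation}
Indeed, both sides vanish unless $u$ and $v$ are the ends of a vertical path, and the remaining equations determine the $c_I$ in order of decreasing length. We have $\val(x)=\sum_Ic_I(|I|-x(I)^2)$ and $w(D)=\sum_Ic_I(|I|-1)$. So for every assignment $x$ and every spanning tree $T$,
\begin{align*}
\Phi(x)&:=\val(x)-w(D)=\sum_Ic_I\big(1-x(I)^2\big),\\
\Psi(T)&:=w(D)-w(T)=\sum_Ic_I\big(|I|-1-|E(T[I])|\big).
\end{align*}
Thus $\kappa(G)=\max\Phi+\max\Psi$, and $\max\Psi\ge0$.

\paragraph{Heights.} Give the root of $D$ a new parent. A \emph{height function} $h$ assigns integers to the vertices of this tree, such that adjacent heights differ by exactly one. It defines an assignment by $x_v=h(v)-h(\text{parent of }v)$, and every assignment arises in this way. If $a$ is the parent of the first vertex of $I$ and $b$ is the last vertex of $I$, we write $I=(a,b]$. Then $x(I)=h(b)-h(a)$. The path $I$ is even if and only if $a$ and $b$ lie in the same color class of the tree.

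\paragraph{Even paths.} Choose one of the two color classes at random and set $h=0$ on it. On the other class, use independent uniform signs. Then odd paths contribute zero to $\Phi$, and even paths contribute zero in expectation. Hence $\max\Phi\ge0$.

For an even path $I=(a,b]$ with $c_I\ne0$, modify this experiment by setting $h(b)=\sgn(c_I)h(a)$. All other pairs of signs remain independent, so the expectation of $\Phi$ becomes $|c_I|$. If $|c_I|\ge k$, we conclude that $\kappa(G)\ge k$. We may thus assume $|c_I|<k$ for all even $I$.

\paragraph{Odd paths.} For an odd path $I=(a,b]$, let $h$ be $0$ on the class of $a$ and $1$ on the class of $b$, except that $h(a)=2$ and $h(b)=-1$. This is a height function, since $a$ and $b$ are not adjacent in the tree. All other odd paths contribute zero, so $\Phi\ge-8c_I-3n^2k$. If $c_I\le-n^2k$, we conclude that $\kappa(G)\ge k$. We may thus assume $c_I>-n^2k$ for all $I$.

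\paragraph{Capping.} Let $L=n^6k$, and call $I$ \emph{heavy} if $c_I\ge L$. Heavy paths are odd. Replace $c_I$ by $L$ for all heavy $I$, and define new weights by~\eqref{eq:basis}. These are at most $n^8k$. A pair within a heavy path has weight at least $L-n^4k>0$ both before and after the change, and all other pairs keep their weight. So the edge set does not change.

Under either weighting, every term of $\Phi$ is at most $n^4k$. If $|x(I)|\ge3$ for a heavy $I$, then $\Phi(x)\le L-8L<0$, so $x$ is not optimal. On all other assignments, the two versions of $\Phi$ agree. Hence $\max\Phi$ is unchanged.

In $\Psi(T)$, each $c_I$ is multiplied by an integer between $0$ and $n$. If this integer is non-zero for some $T$ and some heavy $I$, then $\Psi(T)\ge L-n^5k\ge k$ under both weightings, and $\kappa\ge k$ holds for both. Otherwise, $\Psi$ is unchanged, and so is $\kappa$. \qed

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

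\paragraph{The DFS-tree bound.} We reduce from \textsc{Independent Set}, which is $\mathsf{W[1]}$-hard~\cite{DF}, and use the notation of Appendix~\ref{app:weights}. Let $F$ be a graph on $\{1,\dots,r\}$. Let $N=4r+3$ and $L=rN^2$. Let $D$ be the path $1,\dots,N$ rooted at $1$, and let $0$ be the added parent of the root. Put $a_i=2i$ and $b_i=2r+2i+1$. We set
\begin{itemize}
\item $c_I=-1$ for the paths $(a_i,b_i]$;
\item $c_I=L$ for the paths $(0,N]$, $(0,b_i]$ and $(a_i,N]$, and for $(a_i,b_j]$ whenever $ij\in E(F)$;
\item $c_I=0$ otherwise.
\end{itemize}
All paths with $c_I\ne0$ are odd. Define $G$ by~\eqref{eq:basis}. Every pair has weight at least $L-r>0$, so $G$ is a positive complete graph, and $D$ is a DFS tree of $G$.

If $|x(I)|\ge3$ for a path with $c_I=L$, then $\Phi(x)\le rN^2-8L<0$. Otherwise, after negating $x$ if necessary, we may take $h(0)=0$ and $h(N)=1$. Then $h(a_i)\in\{0,2\}$ and $h(b_i)\in\{\pm1\}$. The set $S=\{i:h(a_i)=2,\ h(b_i)=-1\}$ is independent in $F$, and $\Phi(x)=8|S|$.

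Conversely, let $S$ be independent. Let $h$ be $0$ on even and $1$ on odd vertices, except that $h(a_i)=2$ and $h(b_i)=-1$ for $i\in S$. This height function gives $\Phi=8|S|$. So $G$ has a cut of weight at least $\frac{w(G)}2+\frac{w(D)}4+2k$ if and only if $F$ has an independent set of size $k$.

\paragraph{The matching bound.} We reduce from \textsc{1-in-3-Sat} without negations, which is $\mathsf{NP}$-hard~\cite{Schaefer}. We may assume that there are at least two variables. Introduce an unknown $\xi_0$, and unknowns $\xi_i,\eta_i$ for every variable $i$, all ranging over $\{-1,0,1\}$. Consider the equations
\[\xi_0+\xi_i+2\eta_i=0\ \text{ for every variable }i,\qquad\xi_0+\xi_i+\xi_j+\xi_l=0\ \text{ for every clause }\{i,j,l\}.\]
If $\xi_0=0$, the first equations force all unknowns to be zero. Otherwise, we may assume $\xi_0=1$. The first equations then allow exactly $\xi_i\in\{\pm1\}$, and the others say that each clause has exactly one variable with $\xi_i=1$. So the formula is satisfiable if and only if the system has a non-zero solution.

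Write the system as $B\zeta=0$. The columns $B_1,\dots,B_r$ of $B$ are non-negative, non-zero and distinct. Let $A=(r+1)B^{\mathsf T}B-\mathrm{Id}$. For $\zeta\in\{-1,0,1\}^r$, the integer $\zeta^{\mathsf T}A\zeta=(r+1)|B\zeta|^2-|\zeta|^2$ is negative if and only if $\zeta$ is a non-zero solution.

Let $G$ have vertices $u_i,u_i'$ for $1\le i\le r$. Give $u_iu_i'$ the weight $A_{ii}>0$. For $i\ne j$, give all four pairs between $\{u_i,u_i'\}$ and $\{u_j,u_j'\}$ the weight $A_{ij}\ge0$. Let $M$ consist of the edges $u_iu_i'$. For $i\ne j$ we have
\[A_{ii}+A_{jj}-2A_{ij}=(r+1)|B_i-B_j|^2-2\ge0.\]
So if we charge $A_{ii}/2$ to each of $u_i$ and $u_i'$, no edge weighs more than the charges of its ends. The charges sum to $w(M)$, and therefore $M$ is a maximum-weight matching.

For an assignment $x$, put $\zeta_i=(x_{u_i}+x_{u_i'})/2$. Every $\zeta\in\{-1,0,1\}^r$ arises in this way. Since $x_{u_i}x_{u_i'}=2\zeta_i^2-1$, we get $\val(x)=2w(M)-4\zeta^{\mathsf T}A\zeta$. The cut given by $x$ thus has weight
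\[\frac{w(G)}2+\frac{w(M)}2-\zeta^{\mathsf T}A\zeta.\]
Hence some cut exceeds the matching bound if and only if the formula is satisfiable, and in that case it exceeds the bound by at least $1$. \qed

\end{document}
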